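\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gap}{\par\vspace{5mm}\noindent}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}
\begin{document}

\begin{center}
{\large\textbf{On a problem of Beck and coverings by hyperbolic needles}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} discrepancy, hyperbolic needle, weak type inequality}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K38, 42B20, 52C15}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The points of a planar set are counted in the translates of the hyperbolic needle $1\le x\le N$, $|xy|\le\gamma$. It is shown that some translate always contains fewer points than expected by a constant factor, with no separation assumption on the set. The same argument produces a translate with too many points, which answers the question of Beck whether his theorem on extra large fluctuations is two-sided. The main tool is a weak type inequality for two-parameter martingales. It is also shown that, unlike for lattices, the deficit need not be total for thin needles: there are periodic sets of arbitrarily small density with at least a constant times $\log N$ points in every translate.
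\end{abstract}

\gap\textbf{1. Introduction.} For $\gamma>0$ and $N>1$ the region
\begin{equation}\label{needle}
H=H_\gamma(N)=\left\{(u,v)\in\mathbb{R}^2:\ 1\le u\le N,\ |uv|\le\gamma\right\}
\end{equation}
is called a hyperbolic needle. Its area is $|H|=2\gamma\log N$. Counting the points of the lattice
\begin{equation}\label{pell}
\left\{\left(a+b\sqrt2,\ a-b\sqrt2\right):\ a,b\in\mathbb{Z}\right\}
\end{equation}
in a translate of $H$ amounts to counting the solutions of an inhomogeneous Pell inequality. J.~Beck ([1] Chapter 5, [2]) found that for suitable translates the error term in this problem is as large as the main term. He then showed that the phenomenon has nothing to do with lattices. Let $P\subset[0,M]^2$ be any set of $\delta M^2$ points with mutual distances at least $\sigma$. His theorem states that if $N$ and $M/N$ are large, then some translate $z+H\subset[0,M]^2$ satisfies
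\begin{equation}\label{beck}
\Big|\,|P\cap(z+H)|-2\gamma\delta\log N\Big|\ge c(\gamma,\delta,\sigma)\log N
\end{equation}
with a positive constant $c(\gamma,\delta,\sigma)$. The proof uses a Riesz product in the manner of G.~Hal\'asz [6].

The sign of the deviation is left undetermined by \eqref{beck}, and Beck asked whether both signs have to occur. In this paper we show that they do. Our main concern is the deficit, that is, a translate with too few points. The difficulty is that $P$ can be heavily clustered on the long and thin rectangles of which the needle is made, and a lower bound on the distances does not prevent this. To find a deficit one has to keep away from the clusters of about $\log N$ different shapes at the same time.

\gap\textbf{2. The problem of Beck.} Boundary effects are best avoided by working with periodic sets first. By a periodic set we mean a finite union of cosets of a lattice in $\mathbb{R}^2$, where repeated points are counted with multiplicity. For such a set $P$ let $F(z)=|P\cap(z+H)|$, and
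\[ F^-(x,y)=\min_{0\le v<\gamma}F(x,y+v),\qquad F^+(x,y)=\max_{0\le v<\gamma}F(x,y+v). \]
We write $\mathcal{M}$ for the mean value of a periodic function, and $w_+=\max(w,0)$. If $P$ has density $\delta$, then $\mathcal{M}F=\delta|H|$.

\gap\textsc{Theorem 1.} \textit{For every $\Lambda>0$ there exist $0<c\le1$ and $N_0$ with the following property. If $P$ is a periodic set of density $\delta$, if $0<\gamma\delta\le\Lambda$ and $N\ge N_0$, then}
\[ \mathcal{M}\left(\delta|H|-F^-\right)_+\ge c\,\delta|H|\qquad\text{and}\qquad \mathcal{M}\left(F^+-\delta|H|\right)_+\ge c\,\delta|H| . \]
\textit{In particular, $\min F\le(1-c)\delta|H|$ and $\max F\ge(1+c)\delta|H|$.}

\vspace{5mm}

The proof follows the minimum of $F$ over longer and longer vertical intervals, a device which goes back to W.~M.~Schmidt [10] and to R.~Tijdeman and G.~Wagner [11]. If there is no deficit, this splits $F-\delta|H|$ into one piece for each shape of rectangle, and the pieces are small in $L^1$. We draw two conclusions. The first is that the points are not clustered after all. The second is that on rectangles of bounded area $P$ behaves like a function of $x$ plus a function of $y$. A bounded number of points cannot behave in this way.

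\gap\textbf{3. Coverings by needles.} For lattices and thin needles much more than Theorem 1 is true. H.~Davenport [4] proved that if a lattice of density $\delta$ has no nonzero point on the axes, and $\gamma\delta$ is less than an absolute constant, then some translate of the whole region $|uv|\le\gamma$ contains no lattice point. One might expect this to extend to general sets, at least with $o(\log N)$ points in place of none. It does not.

\gap\textsc{Theorem 2.} \textit{For any $\gamma,\delta>0$ there exist a periodic set $P$ of density less than $\delta$ and a constant $c'>0$ such that for all large enough $N$, every translate of $H_\gamma(N)$ contains at least $c'\log N$ points of $P$.}

\vspace{5mm}

The set $P$ will be a union of cosets of a multiple of the lattice \eqref{pell}, so that the units of $\mathbb{Z}[\sqrt2]$ reduce the problem to a finite range of scales. There we label the dyadic rectangles of area 1 by binary words. The number of ones in the label changes slowly as the shape of the rectangle around a given point is varied, and it is therefore forced to meet a slowly moving target value. All rectangles in which this happens can be pierced by few points.

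\gap\textbf{4. The weak type inequality.} We now describe the tool which rules out clusters. Consider a product of two probability spaces, with variables $x$ and $y$. Let $X_0,\dots,X_{n-1}$ be the conditional expectations in $x$ with respect to finite partitions which get coarser. Let $Y_0,\dots,Y_{n-1}$ be the conditional expectations in $y$ with respect to finite partitions which get finer. With the convention $X_n=Y_{-1}=0$, the operators
\[ \Delta_{a,b}=(Y_a-Y_{a-1})(X_b-X_{b+1})\qquad(0\le a,b<n) \]
are mutually orthogonal projections. For a sequence $e=(e_0,\dots,e_{n-1})$ of integrable functions and integers $r\ge2$, $r\le t<n-r$ put
\begin{equation}\label{defT}
T_te=\sum_{a\le t-r}\ \sum_{b\ge t+r}\Delta_{a,b}\,\frac{e_a+e_{a+1}+\dots+e_b}{b-a+1}.
\end{equation}

\gap\textsc{Theorem 3.} \textit{There is an absolute constant $C$ such that for every $\theta>0$}
\[ \sum_{r\le t<n-r}\mathbb{P}\left(|T_te|>\theta\right)\le\frac{C}{\theta}\sum_{s=0}^{n-1}\|e_s\|_1 . \]

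\vspace{3mm}

Both the proof and the application use the following form of \eqref{defT}. Writing $W_{s,\tau}=\sum_{a\le s}\sum_{b\ge\tau}\Delta_{a,b}/(b-a+1)$ for $s\le\tau$, we have
\begin{equation}\label{three}
T_te=\sum_{s\le t-r}W_{s,t+r}\,e_s+\sum_{|s-t|<r}W_{t-r,t+r}\,e_s+\sum_{s\ge t+r}W_{t-r,s}\,e_s .
\end{equation}
Interchanging the two variables and replacing every index $s$ by $n-1-s$ turns the third sum into the first. Summation by parts gives $W_{s,\tau}=Y_sA_{s,\tau}+B_{s,\tau}$, where
\begin{gather}
A_{s,\tau}=\sum_{b\ge\tau}\frac{X_b-X_{b+1}}{b-s+1}=\frac{X_\tau}{\tau-s+1}-\sum_{b>\tau}\frac{X_b}{(b-s)(b-s+1)},\label{defA}\\
B_{s,\tau}=\sum_{a<s}Y_a\left(A_{a,\tau}-A_{a+1,\tau}\right).\label{defB}
\end{gather}
The triangle inequality alone would prove Theorem 3 with an extra factor $\log n$. We remove this factor by a Calder\'on--Zygmund argument. The shape of the cells is borrowed from the work of W.~Hebisch and T.~Steger [7] on groups of exponential growth. The decomposition is that of R.~F.~Gundy [5], in a form close to the one in [8]. The operators $A$ and $B$ require different systems of cells.

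\gap\textbf{5. Conclusions.} In the original setting of Beck we obtain the following.

\gap\textsc{Corollary 4.} \textit{Let $\Lambda,c,N_0$ be as in Theorem 1, and let $P\subset[0,M]^2$ consist of $\delta M^2$ points. Suppose $0<\gamma\delta\le\Lambda$, $N\ge N_0$ and $M\ge2(N+3\gamma)/c$.}
\begin{enumerate}
\item[(i)] \textit{Some translate $z+H\subset[0,M]^2$ satisfies}
\[ |P\cap(z+H)|\le\left(1-\frac c2\right)2\gamma\delta\log N . \]
\item[(ii)] \textit{If at most $c|P|/3$ points lie outside $[0,M-N]\times[2\gamma,M-2\gamma]$, then some translate $z+H\subset[0,M]^2$ satisfies}
\[ |P\cap(z+H)|\ge\left(1+\frac c3\right)2\gamma\delta\log N . \]
\end{enumerate}

For (i), extend $P$ with period $M$ in both variables. The points $(x,y)$ outside $(0,M-N)\times(\gamma,M-2\gamma)$ form a proportion at most $c/2$ of the square, so they contribute at most $c\delta|H|/2$ to the first mean value in Theorem 1. Hence $F^-\le(1-c/2)\delta|H|$ at some point of this rectangle, and the corresponding needle lies in the open square.

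For (ii), delete the exceptional points and extend the remaining set with period $M$. By Theorem 1 some translate $(x,y)+H$ contains at least $(1+c)(1-c/3)\delta|H|$ points. It meets only one copy of the set, say the original one. If $x\ge-1$, it lies in the square. If $x<-1$, we replace $x$ by $-1$, which loses no point and brings the needle into the square.

If the mutual distances are at least $\sigma$, then the hypothesis of (ii) holds as soon as $M/N$ is large in terms of $\gamma,\delta,\sigma$. Thus \eqref{beck} holds with either sign. Some such hypothesis is needed in (ii), as all the points could lie on the top side of the square. No hypothesis is needed in (i). Note also that the relative size $c$ of the fluctuation stays bounded away from zero as $\gamma\delta\to0$.

By Theorem 2, the factor $1-c$ in Theorem 1 cannot be replaced by a function of $N$ tending to zero, for any $\Lambda$. We do not determine the best value of $c$. The last step of our proof is a limiting argument, and gives no explicit dependence on $\Lambda$.

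\gap\textbf{6. The proofs of the theorems.} Four auxiliary facts will be needed. Let $\Pi_k$ denote averaging over the dyadic intervals of length $2^{-k}$ on the real line.

\gap\textsc{Proposition 5.}
\begin{enumerate}
\item[(i)] \textit{For real $\xi,\eta\neq0$ we have $\int_0^\infty e^{i\xi u}\sin(\eta/u)\dd u\neq0$.}
\item[(ii)] \textit{Let $\mathcal{N}$ be a closed translation invariant subspace of $L^1(\mathbb{R}^2)$. Suppose the Fourier transforms of its elements have no common zero outside the axes. Then $\mathcal{N}$ contains $\psi_1(x)\psi_2(y)$ whenever $\psi_1,\psi_2\in L^1(\mathbb{R})$ have integral zero.}
\item[(iii)] \textit{Let $\kappa$ be a compactly supported probability density of bounded variation, and let $\kappa_k(v)=2^k\kappa(2^kv)$. Consider a finite sum}
\[ U\beta=\sum_k\lambda_k\Pi_k(\beta-\kappa_k*\beta),\qquad|\lambda_k|\le\lambda . \]
\textit{For any finite measure $\beta\ge0$ and any interval $I$ we have}
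\[ \frac1{|I|}\int_I|U\beta|^{2/3}=O\left(\left(\lambda\beta(\mathbb{R})/|I|\right)^{2/3}\right), \]
\textit{with an implied constant depending only on $\kappa$.}
\item[(iv)] \textit{The set $\{0,1\}^\ell$ can be partitioned into $\binom{\ell}{\lfloor\ell/2\rfloor}$ chains, in which each word arises from its predecessor by changing a single $0$ to $1$.}
\end{enumerate}

\noindent\textbf{Proof:} (i) We may assume $\xi,\eta>0$. The integral converges by Dirichlet's test. In the formula
\[ \int_0^\infty e^{-pu-q/u}\dd u=2\sqrt{q/p}\,K_1\left(2\sqrt{pq}\right)\qquad(\mathrm{Re}\,p,\ \mathrm{Re}\,q>0) \]
([12] 6.22) let first $q\to\pm i\eta$, then $p\to-i\xi$. With $w=2\sqrt{\xi\eta}$, our integral is found to be
\[ \sqrt{\eta/\xi}\left(\frac{i\pi}2H_1^{(1)}(w)-K_1(w)\right), \]
where $H_1^{(1)}$ is the Hankel function. For $0<w<1$ the imaginary part is nonzero, since $J_1(w)>0$. For $w\ge1$ Nicholson's formula ([12] 13.74) gives $\frac\pi2|H_1^{(1)}(w)|\ge\sqrt{\pi/(2w)}$, whereas
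\[ K_1(w)\le K_{3/2}(w)=\sqrt{\pi/(2w)}\,e^{-w}(1+1/w)<\sqrt{\pi/(2w)} . \]

\noindent(ii) By the theorem of Wiener ([9] Chapter 7), $\mathcal{N}$ contains every integrable function whose Fourier transform has compact support disjoint from the common zeros. Each $\psi_i$ is an $L^1$ limit of functions whose Fourier transforms have compact support in $\mathbb{R}\setminus\{0\}$.

\gap(iii) Let $\lambda=1$, $U_k\beta=\Pi_k(\beta-\kappa_k*\beta)$ and $D_a=\Pi_a-\Pi_{a-1}$. We claim that the $L^2$ norms of $U_kD_a$ and $D_aU_k$ are $O(2^{-|a-k|/2})$. If $a>k$, then $D_aU_k=0$ and $\Pi_kD_a=0$. Moreover, $D_a\beta$ is the derivative of a function of $L^2$ norm $O(2^{-a}\|\beta\|_2)$, so $\|\kappa_k*D_a\beta\|_2=O(2^{k-a}\|\beta\|_2)$. If $a\le k$, then $D_a\beta-\kappa_k*D_a\beta$ is supported within $O(2^{-k})$ of the jumps of the step function $D_a\beta$, and has norm $O(2^{(a-k)/2}\|\beta\|_2)$. This bounds $U_kD_a$. Reflecting $\kappa$ and taking adjoints bounds $D_aU_k$. The Schur test applied to the blocks $D_aUD_{a'}$ now shows that $U$ is bounded on $L^2$.

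Let $h$ have integral zero and be supported in a dyadic interval $I'$. If $2^{-k}<|I'|$, then $U_kh$ is supported in a fixed dilate of $I'$. Otherwise $\Pi_kh=0$ and $\|U_kh\|_1=O(2^k|I'|\,\|h\|_1)$. Hence the integral of $|Uh|$ outside the dilate is $O(\|h\|_1)$. By the classical Calder\'on--Zygmund argument, $U$ is of weak type $(1,1)$. This extends to measures, as $U\Pi_a\beta\to U\beta$ pointwise when $a\to\infty$. Integrating the weak type bound gives the claim.

\gap(iv) This is the symmetric chain decomposition [3].
\done

\noindent\textbf{Proof of Theorem 1:} The map $(x,y)\mapsto(x,y/\gamma)$ reduces the theorem to $\gamma=1$, $\delta\le\Lambda$. Since $F$ increases with $N$, and rounding $N$ up or down to a power of 2 changes $|H|$ by $O(1)$, we may also assume $N=2^n$. For $s\in\mathbb{Z}$ let
\[ G_s=\left\{(u,v):\ 2^s\le u<2^{s+1},\ |uv|\le1\right\}. \]
This is the image of $G_0$ under $(u,v)\mapsto(2^su,2^{-s}v)$, and has area $\alpha=2\log2$.

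Choose $\omega$ uniformly at random from a period cell of $P$, and let $\mu$ be the measure with mass $1/\delta$ at each point of $P+\omega$. The law of $\mu$ is translation invariant, and its expectation is the Lebesgue measure. Put
\[ f_s(z)=\frac{\mu(z+G_s)}{\alpha},\qquad f=f_0+f_1+\dots+f_{n-1}. \]
Thus $f(z)=F(z-\omega)/(\alpha\delta)$ outside a null set of vertical lines. For functions of $z$, the symbols $\E$ and $\mathbb{P}$ will refer both to $\omega$ and to an independent uniform point $z$ of $\Omega=[0,2^n)\times[0,1)$.

Suppose the theorem is false. Then there is a sequence of examples, along which $n\to\infty$ and $\varepsilon\to0$, such that
\begin{equation}\label{hyp}
\E\Big(n-\min_{0\le y<1}f(0,y)\Big)_+\le\varepsilon n\qquad\text{or}\qquad\E\Big(\max_{0\le y<1}f(0,y)-n\Big)_+\le\varepsilon n .
\end{equation}

We first decompose $f-n$. Fix an integer $L\ge1$, and go far enough along the sequence to have $\varepsilon\le2^{-L}$. Let $Q_s(z)$ be the dyadic rectangle of size $2^{s-L}\times2^{-s-L}$ containing $z$. Call a sequence $(e_s)$ of functions \textit{adapted} if each $e_s$ is constant on the rectangles $Q_s(z)$. We claim that there are adapted sequences $(g_s)$ and $(e_s)$ such that
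\begin{equation}\label{dec}
\sum_{s=0}^{n-1}(g_s-1)=\sum_{s=0}^{n-1}e_s,\qquad\E|f_s-g_s|=O(2^{-L}),\qquad\sum_{s=0}^{n-1}\E|e_s|=O(2^{-L}n)
\end{equation}
with absolute implied constants.

In the first case of \eqref{hyp} let $g_s(z)=\mu(Q_s(z)+G_s)/\alpha$. Then $g_s\ge f_s$, and the second relation in \eqref{dec} follows by comparing areas. Let $I_t(y)$ be the dyadic interval of length $2^{1-t-L}$ containing $y$, and define
\[ V_t(x,y)=\min_{y'\in I_t(y)}\sum_{s=t}^{n-1}g_s(x,y'),\qquad e_t=g_t+V_{t+1}-V_t, \]
with $V_n=0$. The sequence $(e_t)$ is adapted. As $g_t(x,\cdot)$ is constant on $I_{t+1}(y)$, the function $g_t+V_{t+1}$ is the minimum of the same sum as $V_t$ over a smaller interval. Hence $e_t\ge0$. We have $\sum e_t=\sum g_t-V_0$, and \eqref{hyp} gives $\E(n-V_0)_+\le\varepsilon n$. Therefore
\[ \sum_t\E|e_t|+\E|V_0-n|=\sum_t\E(g_t-1)+2\,\E(n-V_0)_+=O(2^{-L}n). \]
Adding $V_0-n$ to $e_0$ we obtain \eqref{dec}. In the second case of \eqref{hyp} replace $Q_s(z)+G_s$ by the intersection of the sets $z'+G_s$ over $z'\in Q_s(z)$, and the minimum by the maximum. Then $g_s\le f_s$ and $e_t\le0$, and the same computation applies with the signs reversed.

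Next we show that the points are not clustered. On $\Omega$ let $X_b$ average $x$ over the dyadic intervals of length $2^{b-L}$, and let $Y_a$ average $y$ over those of length $2^{-a-L}$. The products $Y_aX_b$, and hence $T_t$, can be applied to measures as well. For an adapted sequence we have $\Delta_{a,b}e_s=0$ unless $a\le s\le b$, so $T_te$ depends only on $\sum e_s$. Thus $T_t(g_s-1)=T_t(e_s)$. For the constant sequence $\mu$ the sum \eqref{defT} telescopes to $Y_{t-r}X_{t+r}\mu$. It follows that
\begin{equation}\label{key}
Y_{t-r}X_{t+r}\mu-1=T_t(e_s+f_s-g_s)+T_t(\mu-f_s).
\end{equation}
By Theorem 3, applied for each $\omega$, and by \eqref{dec}, we can choose $L$ to be an absolute constant $L_0$ such that for every $r$
\begin{equation}\label{main}
\sum_{r\le t<n-r}\mathbb{P}\left(|T_t(e_s+f_s-g_s)|>\frac14\right)\le\frac n{10}.
\end{equation}

For this $L$, we claim that the last term in \eqref{key} satisfies
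\begin{equation}\label{err}
\E\,|T_t(\mu-f_s)|^{2/3}=O(r^{-1/3}).
\end{equation}
By the \textit{weight} of a linear combination of the operators $X_b$ or $Y_aX_b$ we mean the sum of the absolute values of its coefficients. From \eqref{defA} and \eqref{defB} we read off that
\begin{equation}\label{wt}
\begin{gathered}
A_{s,\tau}\ \text{and}\ B_{s,\tau}\ \text{have weight at most}\ \frac2{\tau-s+1},\\
A_{a,\tau}-A_{a+1,\tau}\ \text{has weight at most}\ \frac2{(\tau-a)(\tau-a+1)}.
\end{gathered}
\end{equation}
As a measure, $f_s$ is the average of the translates $\mu(\cdot+(u,v))$ over $(u,v)\in G_s$. Here $|u|\le2^{s+1}$ and $|v|\le2^{-s}$. For two rectangles $R,R'$ the expectation of $|\mu(R)-\mu(R')|$ is at most the area of their symmetric difference. Consequently
\begin{equation}\label{shift}
\E\,|Y_aX_b(\mu-f_s)|=O\left(2^{a-s}+2^{s-b}\right)\qquad(a\le s\le b).
\end{equation}
By \eqref{wt} and \eqref{shift}, the middle sum of \eqref{three} for the sequence $\mu-f_s$ has $L^1$ norm $O(1/r)$. In the first sum put $\tau=t+r$. The operators $B_{s,\tau}$ contribute
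\[ O\left(\sum_{s\le\tau-2r}\ \sum_{a<s}\frac{2^{a-s}+2^{s-\tau}}{(\tau-a)^2}\right)=O\left(\frac1r\right) \]
to its $L^1$ norm. In the terms $Y_sA_{s,\tau}(\mu-f_s)$ we replace the translation $(u,v)$ by $(0,v)$, with a total $L^1$ error $O(\sum_s2^{s-\tau})=O(1/r)$. What remains is
\begin{equation}\label{rest}
\sum_{s\le\tau-2r}\frac{U_s\mu_\tau}{\tau-s+1}-\sum_{b>\tau}\ \sum_{s\le\tau-2r}\frac{U_s\mu_b}{(b-s)(b-s+1)} .
\end{equation}
Here $\mu_b=X_b\mu$ is regarded, for fixed $x$, as a measure in $y$, and $U_s\beta=Y_s(\beta-\kappa_s*\beta)$, where $\kappa$ is the density of $-v$ for $(u,v)$ uniform in $G_0$.

After dilating $\kappa$ by $2^{L_0}$, each sum over $s$ in \eqref{rest} is of the form in Proposition 5 (iii). On $[0,1)$ it involves only the restriction of $\mu_b$ to $[-1,2]$, whose expected mass is 3. Since $w\mapsto w^{2/3}$ is concave and subadditive, the moment of order $2/3$ of \eqref{rest} is
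\[ O\left(r^{-2/3}+\sum_{b>\tau}(b-\tau+2r)^{-4/3}\right)=O(r^{-1/3}). \]
The third sum of \eqref{three} is estimated in the same way with the variables interchanged, using the density of $-u$ and the interval $[0,2^n)$. This proves \eqref{err}.

Now choose $r$ to be an absolute constant so large that $|T_t(\mu-f_s)|>1/4$ has probability at most $1/10$, and put $\rho=2^{r-L_0}$. Let $\mu^t$ be the image of $\mu$ under $(x,y)\mapsto(2^{-t}x,2^ty)$. Then $Y_{t-r}X_{t+r}\mu$ has the same law as $\rho^{-2}\mu^t([0,\rho)^2)$. From \eqref{key} and \eqref{main} we conclude that far enough along our sequence
\begin{equation}\label{flat}
\frac1n\sum_{t=0}^{n-1}\mathbb{P}\left(\frac{\rho^2}2\le\mu^t\left([0,\rho)^2\right)\le\frac{3\rho^2}2\right)\ge\frac12 .
\end{equation}

We turn to the local structure of $\mu$. Let $\mathcal{N}$ be the set of all $\psi\in L^1(\mathbb{R}^2)$ for which
\[ \frac1n\sum_{t=0}^{n-1}\E\left|\int\psi\dd\mu^t\right|\to0 \]
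along our sequence. The left hand side is a translation invariant seminorm, and is at most $\|\psi\|_1$. Hence $\mathcal{N}$ is a closed translation invariant subspace. For $h=(h_1,h_2)$ consider the mixed difference
\[ \nabla_h\psi(x,y)=\psi(x+h_1,y+h_2)-\psi(x+h_1,y)-\psi(x,y+h_2)+\psi(x,y). \]
In what follows $h$ is fixed, and the implied constants may depend on it. Let $\chi_s$ be the characteristic function of $G_s$. Using the difference in $x$ for $s\ge0$ and the difference in $y$ for $s<0$, we get $\|\nabla_h\chi_s\|_1=O(2^{-|s|})$. Thus $\psi_h=\sum_{s\in\mathbb{Z}}\nabla_{-h}\chi_s$ is integrable. Writing $\nabla^t$ for the mixed difference with step $(2^th_1,2^{-t}h_2)$, we have
\begin{equation}\label{psi}
\E\left|\int\psi_h\dd\mu^t\right|=\alpha\,\E|\nabla^tf|+O\left(2^{-t}+2^{t-n}\right).
\end{equation}

Apply \eqref{dec} again, this time with an arbitrary fixed $L$. The laws of the functions in \eqref{dec} are invariant under translations by $2^n\mathbb{Z}\times\mathbb{Z}$, so shifting $z$ does not change $\E$. One of the two steps in $\nabla^t$ is $O(2^{L-|s-t|})$ times the corresponding side of $Q_s(z)$. Hence
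\begin{gather*}
\E|\nabla^te_s|=O\left(\min\left(1,2^{L-|s-t|}\right)\E|e_s|\right),\\
\E|\nabla^t(f_s-g_s)|=O\left(\min\left(2^{-L},2^{L-|s-t|}\right)\right).
\end{gather*}
In the second line the first bound comes from \eqref{dec}, and the other one from estimating $f_s$ and $g_s$ separately. Since $f-n=\sum_s(e_s+f_s-g_s)$, summing over $s$ and $t$ gives $\sum_t\E|\nabla^tf|=O(L2^{-L}n)$. As $L$ was arbitrary, \eqref{psi} shows that $\psi_h\in\mathcal{N}$.

For $\xi\eta\neq0$, the integral of $\psi_h(u,v)e^{i(\xi u+\eta v)}$ equals
\[ \left(e^{i\xi h_1}-1\right)\left(e^{i\eta h_2}-1\right)\frac2\eta\int_0^\infty e^{i\xi u}\sin(\eta/u)\dd u . \]
By Proposition 5 (i) this is nonzero for a suitable $h$, so Proposition 5 (ii) applies to $\mathcal{N}$.

Finally, fix an integer $m>3\Lambda\rho^2/2$. Divide $[0,\rho)^2$ into $m^2$ congruent squares, and let $\mu^t_{ij}$ be their masses under $\mu^t$. By Proposition 5 (ii),
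\begin{equation}\label{last}
\frac1n\sum_{t=0}^{n-1}\E\sum_{i,j,i',j'}\left|\mu^t_{ij}-\mu^t_{i'j}-\mu^t_{ij'}+\mu^t_{i'j'}\right|\to0 .
\end{equation}
On the event in \eqref{flat} the large square contains at most $3\delta\rho^2/2<m$ points. It thus has an empty column $i'$ and an empty row $j'$, and the inner sum in \eqref{last} is at least $\sum_{i,j}\mu^t_{ij}\ge\rho^2/2$. Hence the left hand side of \eqref{last} is eventually at least $\rho^2/4$, a contradiction.
\done

\noindent\textbf{Proof of Theorem 2:} By rescaling $y$ we may take $\gamma=2$. Let $G=\{(u,v):u>0,\ |uv|<2\}$. For a large even integer $j$ put
\[ n=j^5,\qquad\ell=j^2,\qquad d=\lceil2\log_2n\rceil,\qquad m=n+d, \]
and let $R=[0,2^m)\times[0,1)$. We first find a set $Z$ of $O(2^mj^{-1/2}\log j)$ points which meets $z+G$ for every $z\in R$.

For $(x,y)\in R$ write $\lfloor x\rfloor=\sum_{i=1}^mx_i2^{i-1}$ and $y=\sum_{i\ge1}y_i2^{-i}$ in binary. A cell of level $t$, where $0\le t\le n$, is a dyadic rectangle of size $2^t\times2^{-t}$ in $R$. It is labelled by the word
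\[ (y_1,\dots,y_t,x_{t+1},\dots,x_m)\in\{0,1\}^m . \]
The number of ones in a word will be called its rank. Cells of levels $t_1<t_2<\cdots$ have a common point provided that, for every $i$, the labels at levels $t_i$ and $t_{i+1}$ differ only in positions from $(t_i,t_{i+1}]$. Define
\[ \varphi(t)=\left\lfloor\frac m2\right\rfloor-\frac{j^3}4+\left\lfloor\frac t{2\ell}\right\rfloor, \]
and mark the following cells:
\begin{enumerate}
\item[(a)] those of any level $t$ with $x_{t+1}=\dots=x_{t+d}=0$;
\item[(b)] those of level $0$ or $n$ whose rank differs from $m/2$ by at least $j^3/5$;
\item[(c)] those of any level $t$ whose rank is $\varphi(t)+k$ with $|k|\le d+1$.
\end{enumerate}

Let $z\in R$, and let $w_t$ be the rank of the cell of level $t$ containing $z$. The difference $w_t-\varphi(t)$ changes by at most 2 in each step. Hence either $w_0<\varphi(0)$, or $w_n>\varphi(n)$, or $|w_t-\varphi(t)|\le1$ for some $t$. At the level in question, consider the right neighbor of the cell containing $z$, taking $x$ modulo $2^m$. Either it is of type (a), or the carry stops within $d$ digits and the two ranks differ by at most $d$. In both cases the neighbor is marked. Any point of the right neighbor of a cell containing $z$ lies in $z+G$. It is therefore enough to pierce all marked cells, and to add a copy of the piercing set translated by $(2^m,0)$.

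There are $(n+1)2^{m-d}=O(2^m/n)$ cells of type (a). By the Chebyshev inequality there are $O(2^m/j)$ of type (b). We use one point for each of these.

For type (c) fix $k$, and let $i$ run over the integers of a fixed parity in $[0,j^3]$. The cells of rank $\varphi(t)+k$ with $i\ell\le t<(i+1)\ell$ are labelled by the set $\mathcal{W}_i$ of words of rank $\varphi(i\ell)+k$. This rank increases by 1 from $\mathcal{W}_i$ to $\mathcal{W}_{i+2}$. Link a word of $\mathcal{W}_i$ to a word of $\mathcal{W}_{i+2}$ if the latter is obtained by replacing the block of digits in positions $((i+1)\ell,(i+2)\ell]$ by its successor in Proposition 5 (iv). The links form disjoint paths, and all cells belonging to one path have a common point.

The number of paths is the number of words without a predecessor. For the first $i$ there are $O(2^m/\sqrt m)$ such words. For any later $i$, the relevant block must be the first word of a chain, and the rank of the other $m-\ell$ digits is then prescribed. This leaves
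\[ O\left(\frac{2^\ell}{\sqrt\ell}\cdot\frac{2^{m-\ell}}{\sqrt{m-\ell}}\right)=O\left(2^mj^{-7/2}\right) \]
words. Summing over $i$ and $k$, the cells of type (c) are pierced by $O(2^mj^{-1/2}\log j)$ points. This completes the construction of $Z$.

The map $(x,y)\mapsto(2^{-m/2}x,2^{m/2}y)$ preserves $G$ and turns $R$ into a square of side $2^{m/2}$. We keep the name $Z$ for the image of our set. Let $\Gamma$ be the lattice \eqref{pell} multiplied by $2^{m/2}/3$. Its covolume exceeds $2^m/4$, and the square contains a closed fundamental parallelogram of $\Gamma$. This compact set is covered by the open sets $p-G$, $p\in Z$. Hence there are $0<u_0<u_1$ such that it is covered by the sets $p-G'$, where $G'=G\cap\{u_0<u<u_1\}$, even after a small perturbation of $Z$. We may thus assume $Z\subset q^{-1}\Gamma$ for some positive integer $q$.

The periodic set $P=Z+\Gamma$ meets every translate of $G'$. Its density is $O(j^{-1/2}\log j)$, which is less than $\delta$ for large $j$. If $\lambda$ is a power of $3+2\sqrt2$, then $(x,y)\mapsto(\lambda x,y/\lambda)$ is an automorphism of $\Gamma$. Choose a power $\lambda>u_1/u_0$ for which it acts trivially on the finite group $q^{-1}\Gamma/\Gamma$. It then preserves $P$, so $P$ meets every translate of each of the disjoint sets
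\[ G\cap\left\{\lambda^iu_0<u<\lambda^iu_1\right\}\qquad(i\in\mathbb{Z}). \]
The needle $H_2(N)$ contains $\log N/\log\lambda+O(1)$ of these sets.
\done

\noindent\textbf{Proof of Theorem 3:} We regard sequences as functions of $(s,x,y)$, with the counting measure in $s$. By \eqref{wt}, the middle sum in \eqref{three} defines an operator of norm at most 4 on $L^1$. By symmetry it remains to treat the first sum. With $\tau=t+r$, it equals $S^A(Y_se_s)+S^B(e_s)$, where
\[ (S^Ae)_\tau=\sum_{s\le\tau-2r}A_{s,\tau}e_s,\qquad(S^Be)_\tau=\sum_{s\le\tau-2r}B_{s,\tau}e_s\qquad(0\le\tau<n). \]
We show that $S^B$ is of weak type $(1,1)$, and that so is $S^A$ for each fixed $y$.

On the range of $X_b-X_{b+1}$, the operator $S^A$ acts by a matrix with entries between $0$ and $1/(b-s+1)$, supported on $s\le\tau\le b$. By Hardy's inequality its $L^2$ norm is at most 2. On the range of $\Delta_{a,b}$, the whole first sum acts by a matrix with entries between $0$ and $1/(b-a+1)$, supported on $a\le s,\tau\le b$. Its norm is at most 1. Hence the $L^2$ norm of $S^B$ is at most 3.

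Let $S$ be either operator. Let $s$ range over $[0,2^m)$ with some $2^m\ge n$, the terms with $s\ge n$ being ignored by $S$. For a dyadic interval $J=[j,j+\ell)$ of indices, let $a_J$ and $b_J$ be the points of $[0,n-1]$ nearest to $j-\ell$ and $j+3\ell$. A \textit{cell} is a set $Q=J\times R$. Here $R$ is an atom of $X_{b_J}$ in the case of $S^A$, and an atom of $Y_{a_J}X_{b_J}$ in the case of $S^B$. Put $Q^*=[j,j+2\ell)\times R$.

The cells with a given $\ell$ form a partition, which refines the one for $2\ell$. Thus each cell with $\ell<2^m$ has a parent $\widehat Q$. Since $r\ge2$, averaging $e$ over the cells with $\ell=1$ does not change $Se$. We may therefore assume that $e$ is constant on these cells, and also that $e\ge0$.

For a function $h$ supported in a cell $Q$ we claim that
\begin{gather}
\sum_{\tau<j+4\ell}\left\|\left(\mathbf{1}_{(Q^*)^c}\,Sh\right)_\tau\right\|_1=O(\|h\|_1),\label{near}\\
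\sum_{\tau\ge j+2\ell}\|(Sh)_\tau\|_1=O(\|h\|_1)\qquad\text{if }\int h=0.\label{far}
\end{gather}
Let $s\in J$. Nothing is contributed to $\tau<j$. For $j\le\tau<j+2\ell$, only the terms of \eqref{defA} and \eqref{defB} with $a<j-\ell$ or $b>j+3\ell$ can move the support outside $R$. Those with $a<j-\ell$ have weight at most $2/\ell$ by \eqref{wt}. In either operator, those with $b>j+3\ell$ have weight at most
\[ \sum_{b>j+3\ell}\frac1{(b-s)(b-s+1)}\le\frac1\ell . \]
For $\tau\ge j+2\ell$ the whole of $A_{s,\tau}$ or $B_{s,\tau}$ has weight at most $2/\ell$. This proves \eqref{near}.

In \eqref{far}, the last bound takes care of the values $\tau<j+4\ell$, and of the at most $\ell$ values for which the condition $s\le\tau-2r$ holds on a nonempty proper subset of $J$. Consider any other $\tau$ with $(Sh)_\tau\neq0$. The function $\sum_{s\in J}h_s$ is supported in $R$ and has integral zero, and $\tau\ge b_J$. In the case of $S^A$ this function is annihilated by $A_{j,\tau}$, so we may replace $A_{s,\tau}$ by $A_{s,\tau}-A_{j,\tau}$. In the case of $S^B$ it is annihilated by the terms of \eqref{defB} with $a<a_J$, which do not depend on $s$, so we may omit them. In both cases we are left with at most $2\ell$ differences $A_{a,\tau}-A_{a+1,\tau}$ with $a<j+\ell$. By \eqref{wt} their total weight is at most $4\ell/(\tau-j-\ell)^2$. Summing over $\tau$ gives \eqref{far}.

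Now let $Q$ run over the maximal cells on which the average of $e$ exceeds $\theta$. They are disjoint, so the union of the sets $Q^*$ has measure at most $2\|e\|_1/\theta$. Define
\[ c_Q=\frac1{|\widehat Q|}\int_Qe,\qquad h_Q=e\mathbf{1}_Q-c_Q\mathbf{1}_{\widehat Q},\qquad g=e-\sum_Qh_Q, \]
where the term with $c_Q$ is omitted if $Q$ has no parent. Then $g$ is the sum of $\sum c_Q\mathbf{1}_{\widehat Q}$ and a function between $0$ and $\min(e,\theta)$. Any two parents are nested or disjoint, and the average of $e$ on a parent is at most $\theta$. Therefore
\[ \int\Big(\sum_Qc_Q\mathbf{1}_{\widehat Q}\Big)^2\le2\sum_Qc_Q\sum_{Q':\ \widehat{Q'}\subseteq\widehat Q}\ \int_{Q'}e\le2\theta\sum_Qc_Q|\widehat Q|\le2\theta\|e\|_1 . \]
Thus $\|g\|_2^2=O(\theta\|e\|_1)$, and the set where $|Sg|>\theta/2$ has measure $O(\|e\|_1/\theta)$.

It remains to prove
\begin{equation}\label{bad}
\int_{(Q^*)^c}|Sh_Q|=O\left(\int_Qe\right).
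\end{equation}
If $Q$ has no parent, this is \eqref{near}. Otherwise let $[j',j'+2\ell)$ be the interval of $\widehat Q$, so that $j'\le j$. The range $\tau\ge j'+4\ell$ is covered by \eqref{far} for the cell $\widehat Q$. In the range $\tau<j'+4\ell$ we estimate the two parts of $h_Q$ separately. To $e\mathbf{1}_Q$ we apply \eqref{near} for $Q$. To $c_Q\mathbf{1}_{\widehat Q}$ we apply \eqref{near} for $\widehat Q$ outside $\widehat Q^*$. On $\widehat Q^*$ itself, the $L^2$ bound and the Cauchy--Schwarz inequality give $O(c_Q|\widehat Q|)$. This proves \eqref{bad}.

Summing \eqref{bad} over $Q$, the set outside $\bigcup Q^*$ on which $|S(e-g)|>\theta/2$ has measure $O(\|e\|_1/\theta)$. Together with the bounds for $\bigcup Q^*$ and for $Sg$, this is the required weak type inequality.
\done

\vspace{5mm}

\noindent\textbf{References}

\begin{enumerate}
\item[{[1]}] J. Beck. \textit{Probabilistic Diophantine approximation. Randomness in lattice point counting.} Springer Monographs in Mathematics. Springer, Cham, 2014.

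\item[{[2]}] J. Beck. \textit{Superirregularity.} In: A panorama of discrepancy theory. Lecture Notes in Math. 2107, Springer, Cham, 2014, 221--316.

\item[{[3]}] N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk. \textit{On the set of divisors of a number.} Nieuw Arch. Wiskunde (2) 23 (1951), 191--193.

\item[{[4]}] H. Davenport. \textit{Indefinite binary quadratic forms, and Euclid's algorithm in real quadratic fields.} Proc. London Math. Soc. (2) 53 (1951), 65--82.

\item[{[5]}] R. F. Gundy. \textit{A decomposition for $L^1$-bounded martingales.} Ann. Math. Statist. 39 (1968), 134--138.

\item[{[6]}] G. Hal\'asz. \textit{On Roth's method in the theory of irregularities of point distributions.} In: Recent progress in analytic number theory, Vol. 2. Academic Press, London, 1981, 79--94.

\item[{[7]}] W. Hebisch, T. Steger. \textit{Multipliers and singular integrals on exponential growth groups.} Math. Z. 245 (2003), 37--61.

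\item[{[8]}] L. D. L\'opez-S\'anchez, J. M. Martell, J. Parcet. \textit{Dyadic harmonic analysis beyond doubling measures.} Adv. Math. 267 (2014), 44--93.

\item[{[9]}] W. Rudin. \textit{Fourier analysis on groups.} Interscience, New York, 1962.

\item[{[10]}] W. M. Schmidt. \textit{Irregularities of distribution. VII.} Acta Arith. 21 (1972), 45--50.

\item[{[11]}] R. Tijdeman, G. Wagner. \textit{A sequence has almost nowhere small discrepancy.} Monatsh. Math. 90 (1980), 315--329.

\item[{[12]}] G. N. Watson. \textit{A treatise on the theory of Bessel functions.} Second edition. Cambridge University Press, Cambridge, 1944.
\end{enumerate}

\end{document}
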